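\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}
\title{\bf Exact Stability Conditions, Thermal Fluctuations and Triple Points of the Modified Hayward Black Hole}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when the modified Hayward black hole, with core length $l$ and parameters $\alpha,\beta$, is thermodynamically stable, and we treat its energy fluctuations without a Gaussian approximation. In infinite space the stable horizon radii form one bounded interval, with or without the usual logarithmic correction. This corrects the claim that all sufficiently large black holes of this family are stable. In a cavity of radius $R$ we obtain the complete list of black hole phases whenever $\beta\min\{1,(1-\alpha)/\alpha\}\le14\,l^2$. There is a unique radius $R_c$ such that every black hole is stable for $R\le R_c$, while for $R>R_c$ there are exactly two stable branches and one first order transition. The constant $14$ is optimal: arbitrarily close above it there are triple points, at which three black hole phases coexist. On every stable branch the logarithmic relation between the microcanonical and canonical entropies holds at all temperatures, with a remainder between $\frac12\ln2$ and $\frac12\ln12$.
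\\\\
\noindent {\bf Keywords:} Regular black hole; Thermal fluctuations; Phase transition.
\end{abstract}

\section{Introduction}

A black hole in general relativity has a temperature, and an entropy proportional to its horizon area \cite{Bek,Haw}. In contact with a heat bath its energy fluctuates. A Gaussian treatment of these fluctuations shifts the entropy by $-\frac12\ln(CT^2)$, where $C$ is the heat capacity \cite{DMB}. That derivation needs $C$ to be positive and finite and the fluctuations to be small. It therefore fails at zero temperature and at critical points, and it does not apply to unstable black holes. York showed that the last difficulty can be removed by enclosing the black hole in a cavity \cite{York,WY}.\\

Regular black holes meet all these difficulties. The Hayward black hole \cite{Hayward} has an extremal limit, and its heat capacity diverges at $r_+=3l$ \cite{TSK,KSC,SVT}. De Lorenzo, Pacilio, Rovelli and Speziale modified its metric to include a time delay at the center and the one-loop correction to the Newton potential \cite{MHBH}. Pourhassan, Faizal and Debnath studied thermal fluctuations of the modified metric \cite{PFD}. From plots at selected parameters they concluded that it is stable for all horizon radii above a critical value. They found the first law to hold only at isolated radii.\\

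It is now understood that regular black holes are vacuum solutions of two-dimensional Horndeski theories \cite{KMT,CR}, and that these theories descend from four-dimensional actions \cite{Bor1}. The resulting entropy obeys the first law \cite{Bor2,BCH}, and near extremality it receives a universal Schwarzian correction \cite{BCH}. In a cavity, transitions between small and large black holes are known for charged \cite{CV} and for noncommutative \cite{Tz} black holes. Cavity actions have also been used for regular black holes supported by nonlinear electrodynamics \cite{SS,Cui}. Triple points occur for rotating anti-de Sitter black holes in six dimensions \cite{AKMS}, and for Hayward--anti-de Sitter black holes, where one of the three phases is radiation \cite{HKMS}. We do not know of a classification of the phases of the modified Hayward black hole.\\

In this paper we give such a classification under the condition
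\begin{equation}\label{cond}
\beta\,\min\Big\{1,\frac{1-\alpha}{\alpha}\Big\}\le14\,l^2 .
\end{equation}
This covers every $\alpha$ at the values of $\beta$ and $l$ used in \cite{MHBH}, and the whole range $\alpha>1$ used in \cite{PFD}. We show that the stability claimed in \cite{PFD} is false in infinite space, and that all black holes are stable precisely when the cavity is no larger than a critical size. We then show that the constant in (\ref{cond}) cannot be increased, because three black hole phases can coexist beyond it. We have not found an earlier example of this for a neutral, static, asymptotically flat family in four dimensions. We also replace the Gaussian formula by a two-sided bound that is valid at extremality and at the critical point.

\section{Modified Hayward Black Hole}

In Planck units the metric of \cite{MHBH} is
\begin{equation}\label{metric}
ds^2=-fB\,dt^2+\frac{dr^2}{B}+r^2d\Omega^2,
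\end{equation}
with
\begin{equation}
B=1-\frac{2Mr^2}{r^3+2Ml^2},\qquad f=1-\frac{\alpha\beta M}{\alpha r^3+\beta M}.
\end{equation}
We allow all $\alpha>0$ and $\beta\ge0$. The regular geometries of \cite{MHBH} have $\alpha<1$. For $\alpha>1$ and $\beta>0$ the function $f$ is negative at the center, but only the exterior will be needed. Define
\begin{equation}
a=\frac{\beta(1-\alpha)}{2\alpha l^2}-1,\qquad c=\frac{\beta}{2\alpha l^2}-1,\qquad k=c-a=\frac{\beta}{2l^2}.
\end{equation}
Then $c\ge-1$, $k\ge0$, and (\ref{cond}) reads $\min\{a+1,k\}\le7$. We set $l=1$ unless it is displayed. With $m=2M$,
\begin{equation}\label{Bf}
B=\frac{r^3+m-mr^2}{r^3+m},\qquad f=\frac{r^3+(a+1)m}{r^3+(c+1)m}.
\end{equation}
In terms of $x=r_+^2$, the horizon condition $B(r_+)=0$ gives
\begin{equation}\label{mass}
m=\frac{r_+^3}{x-1},\qquad \frac{dm}{dr_+}=\frac{x(x-3)}{(x-1)^2},
\end{equation}
and the Hawking temperature is
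\begin{equation}\label{T}
T=\frac{\sqrt{f}\,B'}{4\pi}\bigg|_{r_+}=\frac{x-3}{4\pi x^{3/2}}\sqrt{\frac{x+a}{x+c}} .
\end{equation}
The black holes are the states with $x>x_e=\max\{3,-a\}$. For them $f>0$ on $r\ge r_+$, and $T\to0$ as $x\to x_e$.\\

To fix the entropy and the energy we need an action. We apply the reconstruction method of \cite{KMT,CR} and the boundary conditions of \cite{York,WY}; see \cite{KPS} for ordinary dilaton gravity. A two-dimensional Horndeski theory is specified by two functions $\mathcal A(r,\chi)$ and $\mathcal B(r,\chi)$, where $\chi=(\nabla r)^2$. For the metric $-N^2\chi\,dt^2+dr^2/\chi+r^2d\Omega^2$ its vacuum equations are \cite{CR,BCH}
\begin{equation}\label{eom}
\mathcal A+\mathcal B\chi'=0,\qquad \frac{N'}{N}=\frac{\partial_\chi\mathcal A-\partial_r\mathcal B}{\mathcal B}.
\end{equation}
We choose
\begin{equation}
\mathcal M=\frac{r^3(1-\chi)}{2(r^2-1+\chi)},\quad n=\sqrt f\,\Big|_{M=\mathcal M},\quad
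\mathcal A=\frac{4\,\partial_r\mathcal M}{n},\quad \mathcal B=\frac{4\,\partial_\chi\mathcal M}{n}.
\end{equation}
The first equation in (\ref{eom}) says that $\mathcal M$ equals a constant $M$, so $\chi=B$. The second then says that $N/n$ is constant. Thus the solutions are the metrics (\ref{metric}). The normalization of $\mathcal A$ and $\mathcal B$ is the one that approaches Einstein gravity at large $r$.

Now place a wall at $r=R>r_+$ and hold it at temperature $\tau$. Let Euclidean time have unit period, so that $N\sqrt\chi=1/\tau$ at the wall. The static Euclidean action whose bulk variation gives (\ref{eom}) is
\begin{equation}
I=-\frac14\int_{r_+}^RN(\mathcal A+\mathcal B\chi')\,dr+\frac{E(\chi(R))}{\tau}-S(r_+).
\end{equation}
The boundary variation at the wall vanishes only if $dE/d\chi=\mathcal B/(4\sqrt\chi)$. At a smooth horizon $N\chi'=4\pi$ and $\delta\chi=-\chi'\delta r_+$, so the variation there vanishes only if $dS/dr_+=-\pi\mathcal B(r_+,0)$. These conditions give
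\begin{equation}\label{SE}
dS=\frac{\pi x^2}{(x-1)^2}\sqrt{\frac{x+c}{x+a}}\;dx,\qquad dE=\frac{dM}{\sqrt{f(R)B(R)}} .
\end{equation}
Comparing with (\ref{mass}) and (\ref{T}), we obtain the first law at every horizon radius,
\begin{equation}\label{first}
dM=T\,dS,\qquad dE=T_R\,dS,\qquad T_R=\frac{T}{\sqrt{f(R)B(R)}} .
\end{equation}
For large black holes $S=\pi r_+^2+\pi(2l^2+\beta/4)\ln(r_+^2/l^2)+O(1)$.

If only the first equation in (\ref{eom}) is imposed, the action reduces to $I=F/\tau$, where
\begin{equation}\label{F}
F=E-\tau S,\qquad dF=(T_R-\tau)\,dS .
\end{equation}
Equilibrium means $T_R=\tau$. We call an equilibrium \emph{stable} if it is a local minimum of $F$, that is, if $T_R$ is increasing in $r_+$ there. This criterion is the same for any entropy that increases with $r_+$, including the area law. Throughout, we compare black holes with one another. The weight of horizonless states depends on the additive constant in $S$, and we do not include them.

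\section{Logarithmic correction}

The reduced action defines the partition function \cite{WY,KPS}
\begin{equation}\label{Z}
Z(\tau)=\int_J\frac{dE}{\epsilon}\,e^{S(E)-E/\tau}.
\end{equation}
Here $J$ is a bounded interval of energies and $\epsilon$ is a fixed energy resolution. In other words, we take the density of states to be $e^{S}/\epsilon$. Let $\rho(E)$ be the normalized integrand, $U$ its mean and $\sigma^2$ its variance. The exact canonical entropy and heat capacity are
\begin{equation}
S_{\rm can}=\ln Z+\frac U\tau,\qquad C_{\rm can}=\frac{dU}{d\tau}=\frac{\sigma^2}{\tau^2}.
\end{equation}
Evaluating $\rho$ at $E=U$ gives $S(U)=S_{\rm can}+\ln[\epsilon\rho(U)]$. We write this identity as
\begin{equation}\label{log}
S(U)=S_{\rm can}-\frac12\ln\frac{C_{\rm can}\tau^2}{\epsilon^2}-\delta,\qquad \delta=-\ln[\sigma\rho(U)] .
\end{equation}
The formula of \cite{DMB} is the Gaussian case $\delta=\frac12\ln2\pi$.

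We control $\delta$ with an inequality of Fradelizi \cite{Fra}. It states that a log-concave probability density $\rho$ on the line, with mean $U$ and variance $\sigma^2$, satisfies
\begin{equation}
\frac1{12}\le\sigma^2\rho(U)^2\le\frac12 .
\end{equation}
If all states in $J$ are stable, then $dS/dE=1/T_R$ is decreasing on $J$. Hence $S(E)$ is concave and $\rho$ is log-concave. We conclude that \emph{on any stable branch, for all $\alpha$, $\beta$, $l$, $R$ and $\tau>0$,}
\begin{equation}\label{bound}
\tfrac12\ln2\le\delta\le\tfrac12\ln12 .
\end{equation}
No expansion has been made, and the black hole need not be large.\\

Two limits are useful. First, take $l\to\infty$ at fixed $a$, $c$, $R/l$ and $\tau l$. Then $F/\tau$ is, up to a constant, $l^2$ times a fixed function of $E/l$. If its global minimum is unique, interior and nondegenerate, Laplace's method gives
\begin{equation}\label{gauss}
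\delta\to\tfrac12\ln2\pi,\qquad \sigma^2\to\tau^2\frac{dE}{dT_R}.
\end{equation}
The last quantity is independent of $l$.

Second, take $\tau\to0$ at fixed $l$, with $J$ starting at the zero-temperature energy $E_e$. By (\ref{SE}), $S$ is bounded on $J$ and continuous at $E_e$. Dominated convergence shows that $(E-E_e)/\tau$ becomes exponentially distributed, with convergence of moments. Therefore
\begin{equation}
C_{\rm can}\to1,\qquad \delta\to1,\qquad S_{\rm can}=S(E_e)+\ln\frac\tau\epsilon+1+o(1).
\end{equation}
The two logarithms in (\ref{log}) cancel. The divergence at zero temperature met in \cite{PFD} thus comes from replacing $S_{\rm can}$ by a classical entropy that stays finite. At very low temperature the Schwarzian mode changes the density of states to a multiple of $\sinh\sqrt{(E-E_e)/E_0}$, for some scale $E_0$ \cite{BCH}. This function is log-concave, so (\ref{bound}) holds for it too.

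\section{Phase transition}

We begin in infinite space, where $T_R=T$. From (\ref{T}),
\begin{equation}\label{dT}
\frac{d\ln T^2}{dx}=-\frac{P(x)}{x(x-3)(x+a)(x+c)},
\end{equation}
where
\begin{align}
P(x)&=(x-9)(x+a)(x+c)-kx(x-3)\label{P}\\
&=x^3+(2a-9)x^2+(ac-12a-6c)x-9ac .\nonumber
\end{align}
For $x_e<x<9$ we have $P<0$. If $a\le0$, the product
\[
\frac{x-9}{x-3}\cdot\frac{x+a}{x}\cdot(x+c)
\]
increases strictly from $0$ to $\infty$ on $x\ge\max\{9,-a\}$, so it equals $k$ exactly once. If $a>0$, three sign changes in the coefficients of $P$ would require both $2a<9$ and $(a-6)c>12a$, which is impossible. Descartes' rule then gives exactly one positive root. In both cases $P$ has a single zero $x_D=r_D^2$ above $x_e$, and $x_D\ge9$. Hence \emph{in infinite space the black hole is stable if and only if $x_e<x<x_D$.}

The corrected entropy of \cite{PFD} is $S_b=\pi x-\frac b2\ln(\pi xT^2)$ with $b>0$. It satisfies
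\begin{equation}
\frac{dS_b}{dx}=\pi-\frac b2\left[\frac{6}{x(x-3)}+\frac{k}{(x+a)(x+c)}\right].
\end{equation}
The bracket decreases strictly from $+\infty$ to $0$ on $x>x_e$, so $dS_b/dx$ has one zero $x_b$. By (\ref{dT}), the heat capacity $T\,dS_b/dT$ is positive exactly between $x_b$ and $x_D$, and it behaves as $-2\pi x$ for large $x$. Large black holes are therefore unstable with this correction as well. For the example $\alpha=2$, $\beta=8$, $b=1$ of \cite{PFD}, we have $P=(x-3)(x^2-12x-9)$, and the heat capacity is negative for all $r_+^2>6+3\sqrt5$.\\

We turn to a cavity with $R^2>x_e$, and we \emph{assume (\ref{cond})}. The variable $m$ now has the upper limit $m_R=R^3/(R^2-1)$, and $T_R$ runs from $0$ to $\infty$. By (\ref{Bf}) and (\ref{first}),
\begin{equation}\label{wg}
\frac{d\ln T_R^2}{dm}=w-g,\qquad g=-\frac{d\ln T^2}{dm},\qquad w=p+q+s-t,
\end{equation}
where
\[
p=\frac1{m_R-m},\quad q=\frac1{R^3+m},\quad s=\frac{c+1}{R^3+(c+1)m},\quad t=\frac{a+1}{R^3+(a+1)m}.
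\]
We have $s\ge0$ and $s\ge t$, so $w>0$. For $x\le x_D$ we have $g\le0$, and these states are stable in every cavity. It remains to consider $R>r_+>r_D\ge3$, where $g>0$. There we will prove that
\begin{equation}\label{three}
\frac{d^2}{dm^2}\frac1g>0,\qquad \frac{\partial^2}{\partial m^2}\frac1w\le0,\qquad \frac{\partial w}{\partial R}<0 .
\end{equation}

For the first inequality, (\ref{mass}) and (\ref{dT}) give
\begin{equation}\label{H}
H\equiv\frac2{mg}=\frac{(x-3)^2(x+a)(x+c)}{(x-1)P(x)} .
\end{equation}
Put $v=1/r_+$, $y=v^2$ and $z=1/m=v-v^3$. Since $v<1/3$, $v$ is an increasing convex function of $z$. Also $d^2(mH)/dm^2=m^{-3}\,d^2H/dz^2$. So it suffices to show that $H_v\ge0$ and $H_{vv}>0$.

Let $\mathcal K$ be the class of nonnegative, nondecreasing, convex functions of $v$ on $0<v<1/r_D$. It is closed under sums and products, and under $h\mapsto1/(1-h)$ when $h<1$. It contains every power series in $y$ with nonnegative coefficients that converges on this interval.

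Suppose first that $a\le6$. We can rewrite (\ref{P}) as
\[
P=(x-9)(x+a)^2-k[(6-a)x+9a].
\]
Then (\ref{H}) becomes
\begin{equation}\label{Hsplit}
H=1+\frac{4y}{(1-y)(1-9y)}+\frac{kH_1}{1-kQ},
\end{equation}
where
\[
H_1=\frac{y(1-3y)^3}{(1-y)(1-9y)^2(1+ay)^2},\qquad
Q=\Big(\frac{y}{1+ay}\Big)^2\Big(\frac6{1-9y}-a\Big).
\]
Here $y<1/9$ and $1+ay>0$, and $kQ<1$ because $P>0$. The first factor of $Q$ is increasing, and its second $v$-derivative is $12y(1-ay)/(1+ay)^4>0$. The second factor is in $\mathcal K$ because $a\le6$. Thus $Q\in\mathcal K$.

For $0\le a\le6$ we expand the logarithm of $H_1$ to find
\[
H_1=\frac{y}{1+2y}\exp\sum_{j\ge1}\frac{\gamma_jy^j}{j},\qquad
\gamma_j=1+2\cdot9^j-3^{j+1}+2(-a)^j-(-2)^j .
\]
We have $\gamma_1=12-2a\ge0$, and $\gamma_j\ge9^j(2-\frac13-\frac89-\frac4{81})>0$ for $j\ge2$. The prefactor is increasing, with second $v$-derivative $(2-12y)/(1+2y)^3>0$. So $H_1\in\mathcal K$. For $a<0$, $H_1$ is its value at $a=0$ multiplied by $(1+ay)^{-2}\in\mathcal K$. Hence every term in (\ref{Hsplit}) lies in $\mathcal K$, and the second term has a positive second derivative, as required.

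Suppose next that $a>6$, so that $k\le7$ by (\ref{cond}). From (\ref{P}) and (\ref{H}),
\begin{equation}
1-\frac1H=\frac{1-y}{1-3y}\,G,\qquad
G=\frac{4y}{(1-y)(1-3y)}+\int_a^c\frac{y\,d\eta}{(1+\eta y)^2}.
\end{equation}
With $\zeta=\eta y\ge0$, the second $v$-derivative of the integrand is
\[
\frac{2-16\zeta+6\zeta^2}{(1+\zeta)^4}=-1+\frac{3(1-2\zeta)^2+4\zeta^3+\zeta^4}{(1+\zeta)^4}>-1 .
\]
So $G_{vv}\ge8-k>0$, while $G=G_v=0$ at $v=0$. Thus $G\in\mathcal K$. Since $(1-y)/(1-3y)\in\mathcal K$, we again have $H_v\ge0$ and $H_{vv}>0$. This proves the first inequality in (\ref{three}).

For the second inequality, put $w_1=p+s-t>0$. The function $XY/(X+Y)$ is concave and increasing for $X,Y>0$, and $1/q$ is linear in $m$. It is therefore enough to show that $1/w_1$ is concave. With primes denoting $\partial_m$, we have $p'=p^2$, $s'=-s^2$ and $t'=-t^2$, so
\begin{align}
\tfrac12w_1w_1''-w_1'^2&=ps(p+s)^2-pt(p+t)^2-st(s-t)^2\label{conc}\\
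&=(s-t)\big[p^3+2p^2(s+t)+p(s^2+st+t^2)-st(s-t)\big].\nonumber
\end{align}
We need this to be nonnegative. For $t\le0$ that is clear from the first line. For $t>0$ we use
\begin{equation}\label{st}
t\le\frac{a+1}{R^3},\qquad s-t=\frac{kR^3}{[R^3+(a+1)m][R^3+(c+1)m]}\le\frac k{R^3}.
\end{equation}
By (\ref{cond}), $\min\{t,s-t\}\le7/R^3$, whereas $p>(R^2-1)/R^3>8/R^3$. Hence $st(s-t)\le s^2\min\{t,s-t\}\le ps^2$, and the second line of (\ref{conc}) is nonnegative.

For the third inequality, note that $q$ and $s$ do not increase with $R$. If $t\le0$, neither does $-t$. If $t>0$, then $-R\,\partial_Rt\le3t$, and (\ref{st}) gives $R\,\partial_R(s-t)\le3(s-t)$. So in all cases $\partial_R(q+s-t)\le21/R^4$. On the other hand,
\begin{equation}
-\partial_Rp=\frac{R^2-3}{R^4}\Big(1-\frac m{m_R}\Big)^{-2}.
\end{equation}
For $R^2\ge24$ this exceeds $21/R^4$. For $9<R^2<24$ we have $m>27/8$ and $m_R<27/4$, so it exceeds $24/R^4$. This completes the proof of (\ref{three}).\\

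Let $m_D$ be the value of $m$ at $r_D$, and consider $D=1/w-1/g$ on $m_D<m<m_R$. By (\ref{wg}), $T_R$ decreases exactly where $D>0$. By (\ref{three}), $\partial_m^2D<0$ and $\partial_RD>0$. Moreover $D\to-\infty$ at $m_D$, and $D\to-1/g(m_R)<0$ at $m_R$.

Whenever $D$ vanishes somewhere, it therefore has a nondegenerate interior maximum. The supremum of $D$ is continuous in $R$, and the set where $D\geq0$ grows strictly with $R$. For $R$ close to $r_D$ the supremum is negative, because $1/w\le m_R-m$ is small and $1/g$ is large. For large $R$ it is positive, because $w\to0$ at fixed $m$. So it vanishes at exactly one radius $R_c>r_D$. There $D$ has a double zero $m_c$, and for $R>R_c$ it has exactly two simple zeros.

For $R>R_c$, then, $T_R$ rises, falls and rises again. When $\tau$ lies between its two turning values, $F$ has two local minima, a small and a large black hole. By (\ref{F}), the difference $F_{\rm large}-F_{\rm small}$ is positive at the lower turning value and negative at the upper one. Its $\tau$-derivative is $S_{\rm small}-S_{\rm large}<0$, so it vanishes once. We have proved the following result.

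\emph{Under (\ref{cond}) there is a unique critical radius $R_c>r_D$.}
\begin{itemize}
\item \emph{For $R<R_c$ there is one black hole at each temperature. It is stable, with finite heat capacity.}
\item \emph{For $R=R_c$ the same holds, except that the heat capacity diverges at one critical point. There $T_R-T_c\sim{\rm const}\,(m-m_c)^3$, with a positive constant.}
\item \emph{For $R>R_c$ there are exactly two stable branches, separated by one unstable branch, and exactly one first order transition between them.}
\end{itemize}

This also settles when the logarithmic formula holds for the full ensemble, with $J$ containing all black holes in the cavity. For $R\le R_c$ the bound (\ref{bound}) applies at every temperature. At the critical point,
\[
F/\tau={\rm const}+\lambda l^2\,[(E-E_c)/l]^4+\dots
\]
with $\lambda>0$ independent of $l$. Laplace's method gives, as $l\to\infty$,
\begin{equation}
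\sigma^2\sim\frac{\Gamma(3/4)}{\Gamma(1/4)}\frac{l}{\sqrt\lambda},\qquad
\delta\to\ln\left[2\,\Gamma(5/4)\sqrt{\frac{\Gamma(1/4)}{\Gamma(3/4)}}\,\right].
\end{equation}
At fixed $\epsilon$, the correction $S(U)-S_{\rm can}$ at the critical point is thus $-\frac14\ln(\pi r_+^2)+O(1)$. At an ordinary stable point it is $O(1)$, by (\ref{gauss}).

For $R>R_c$, take $\tau$ to be the transition temperature. Both minima of $F$ are nondegenerate, so both keep a positive weight as $l\to\infty$. Then $U/l$ tends to a point strictly between them, where $F$ is above its minimum, and $\delta/l^2$ tends to a positive constant. Hence \emph{under (\ref{cond}), the remainder $\delta$ of the full ensemble is bounded uniformly in $\tau$ and $l$ if and only if $R\le R_c$.}\\

Finally, we show that the constant in (\ref{cond}) is optimal. \emph{Fix any $a>6$ and let $c\to\infty$.} Then $\alpha=(c-a)/(c+1)$ tends to $1$ from below, so the geometries are regular. The left side of (\ref{cond}) equals $2(a+1)l^2$, which can be as close to $14\,l^2$ as we like. We now write $r$ for $r_+$, and parametrize the cavity and the bath by
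\begin{equation}
\kappa=\frac c{R^2},\qquad 4\pi\sqrt c\,\tau=1+\frac\omega{\sqrt R}.
\end{equation}
All estimates below are uniform for $\kappa>0$ and $\omega\ge0$ in compact intervals.

From (\ref{SE}) and (\ref{first}) we have $4\pi\sqrt c\,T_R=\theta\sqrt W$ and $dS=2\pi\sqrt c\,\nu\sqrt{1+x/c}\,dr$, where
\begin{gather}
\theta^2=\frac{(x-3)^2(x+a)}{x^3},\qquad \nu=\frac{r^5}{(x-1)^2\sqrt{x+a}},\\
W=\frac{[1+(c+1)m/R^3]\,[1+m/R^3]}{[1+x/c]\,[1+(a+1)m/R^3]\,[1-m/m_R]}.\nonumber
\end{gather}
Both $\theta$ and $\nu$ are $1+O(r^{-2})$, and $\theta\nu=dm/dr$. Moreover
\[
x^3(\theta^2-1)=(a-6)x^2-(6a-9)x+9a .
\]
This quadratic equals $-27$ at $x=3$. Because $a>6$, it has exactly one root $r_1^2>3$, and it is positive beyond that root. Therefore
\begin{equation}
\Phi_0(r)=\int_{r_1}^r(\theta-1)\,\nu\,dr
\end{equation}
is positive for $r\ne r_1$, and for $r>r_1$ it increases to a finite limit $\Delta>0$. By (\ref{F}), the function $\Phi(r)=2[F(r)-F(r_1)]$ is
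\begin{equation}\label{Phi}
\Phi(r)=\int_{r_1}^r\Big(\theta\sqrt W-1-\frac\omega{\sqrt R}\Big)\,\nu\sqrt{1+x/c}\;dr .
\end{equation}

We need two estimates of $\Phi$. For $\sqrt3\le r\le R/2$ we have $m=r+O(1/r)$, and so
\[
\sqrt W=1+\frac{(1+\kappa)r}{2R}+O\Big(\frac{r^2}{R^2}+\frac1{rR}\Big).
\]
Inserting this in (\ref{Phi}) gives, for some constant $K$,
\begin{equation}\label{est1}
\Big|\Phi-\Phi_0-\frac{(1+\kappa)r^2}{4R}+\frac{\omega r}{\sqrt R}\Big|\le K\Big(\frac{r^3}{R^2}+\frac1{\sqrt R}\Big).
\end{equation}
On the whole range of $r$, put $\mu=m/m_R=r/R+O(1/R)$. Then
\[
W\,(1+x/c)=\frac{1+\kappa\mu}{1-\mu}\,\big[1+O(R^{-2})\big].
\]
We integrate the first term of (\ref{Phi}) in the variable $\mu$, using $\theta\nu\,dr=m_R\,d\mu$, and the other terms in the variable $r/R$. This gives, uniformly for $r=uR\le R$,
\begin{equation}\label{est2}
\frac\Phi R=\varphi_\kappa(u)+o(1),\qquad
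\varphi_\kappa(u)=\int_0^u\left[\sqrt{\frac{1+\kappa\mu}{1-\mu}}-\sqrt{1+\frac{\mu^2}\kappa}\,\right]d\mu .
\end{equation}

The derivative $\varphi_\kappa'(u)$ has the sign of $u^2-u+\kappa(1+\kappa)$. For $0<\kappa<\kappa_*=(\sqrt2-1)/2$ this quadratic has two roots $0<u_-<u_+<1$, and $u_+$ is a local minimum of $\varphi_\kappa$. The value $\varphi_\kappa(u_+)$ increases strictly with $\kappa$, because the integrand does and $\varphi_\kappa'(u_+)=0$. It tends to $-\infty$ as $\kappa\to0$, and to a positive number as $\kappa\to\kappa_*$. It therefore vanishes at a unique value $\kappa_t$.

Choose $0<\kappa_-<\kappa_t<\kappa_+<\kappa_*$, and restrict $(\omega,\kappa)$ to the rectangle $[0,2\sqrt\Delta]\times[\kappa_-,\kappa_+]$. Choose $0<u_0<1/2$ so small that $Ku_0\le\kappa_-/4$ and $u_0<u_-$ throughout the rectangle. Let $\Phi_1,\Phi_2,\Phi_3$ be the minima of $\Phi$ on the three intervals
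\[
[\sqrt3,R^{1/4}],\qquad[R^{1/4},u_0R],\qquad[u_0R,R].
\]
At fixed $c$ they are continuous functions of $(\omega,\kappa)$.

On the first interval, (\ref{est1}) gives $\Phi=\Phi_0+o(1)$. So $\Phi_1\to0$, and the minimizers tend to $r_1$.

On the second interval $\Phi_0=\Delta+o(1)$. With $\xi=r/\sqrt R$, the estimate (\ref{est1}) and the choice of $u_0$ give $\Phi\ge\Delta+\xi^2/4-\omega\xi-o(1)$. This confines the minimizers to bounded $\xi$, where $\Phi=\Delta+(1+\kappa)\xi^2/4-\omega\xi+o(1)$. Hence
\begin{equation}\label{Phi2}
\Phi_2\to\Delta-\frac{\omega^2}{1+\kappa},\qquad \xi\to\frac{2\omega}{1+\kappa}.
\end{equation}

On the third interval, (\ref{est2}) gives
\begin{equation}\label{Phi3}
\Phi_3/R\to\min\{\varphi_\kappa(u_0),\varphi_\kappa(u_+)\}.
\end{equation}
Since $\varphi_\kappa(u_0)>0$, this limit has the sign of $\kappa-\kappa_t$.

For large $c$, it follows that $\Phi_2-\Phi_1$ is positive on the side $\omega=0$ of the rectangle and negative on the side $\omega=2\sqrt\Delta$. Likewise, $\Phi_3-\Phi_1$ is negative on the side $\kappa=\kappa_-$ and positive on the side $\kappa=\kappa_+$. By the Poincar\'e--Miranda theorem, two continuous functions with these signs have a common zero in the rectangle. At that point $\Phi_1=\Phi_2=\Phi_3$, and this common value tends to zero. Equations (\ref{Phi2}) and (\ref{Phi3}) then force $\kappa\to\kappa_t$ and $\omega^2\to(1+\kappa_t)\Delta$. The three minimizers are consequently interior and distinct. At each of them $T_R$ increases through $\tau$, so $T_R$ must decrease somewhere between consecutive ones. Restoring $l$, we have proved the following result.

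\emph{For every $a>6$ and all sufficiently large $\beta/l^2$ there is a triple point: for some $R$ and $\tau$, three black holes on different stable branches are global minima of $F$. As $\beta/l^2\to\infty$ at fixed $a$, this point satisfies}
\begin{equation}
R\sim\sqrt{\frac\beta{2\kappa_t}},\qquad \tau\sim\frac1{2\pi\sqrt{2\beta}},
\end{equation}
\emph{and the three horizon radii are asymptotic to}
\begin{equation}
r_1l,\qquad 2\sqrt{\frac{\Delta\,lR}{1+\kappa_t}},\qquad u_+(\kappa_t)\,R .
\end{equation}
\emph{In particular, the classification obtained under (\ref{cond}) is false if $14$ is replaced by any larger number.}

\section{Conclusions}

We have studied the modified Hayward black hole with an entropy and an energy that obey the first law exactly. In infinite space it is stable only in a bounded window of horizon radii, and the logarithmic correction of \cite{PFD} does not remove the upper end of this window. Under (\ref{cond}), all black holes are stable precisely when they are enclosed in a cavity of radius $R\le R_c$. A larger cavity has exactly two stable branches and one first order transition. The constant in (\ref{cond}) is optimal, since beyond it the time delay can create an intermediate phase and a triple point. This phase is absent for the ordinary Hayward metric. On every stable branch, the logarithmic correction is accurate to within the absolute bounds (\ref{bound}).

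The results have three limits. The partition function (\ref{Z}) describes energy fluctuations in the spherical black hole sector, and omits matter fields and nonspherical modes. The triple points constructed here need $\beta\gg l^2$, which is far from the one-loop value of $\beta$ used in \cite{MHBH}. When (\ref{cond}) fails, we have shown that three stable branches can occur, but we have not determined the exact region in which they do, nor excluded further branches. It would be interesting to know whether three is the maximum.

\end{document}
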